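\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hj}{\mathfrak h}
\newcommand{\Xd}{\mathsf X}
\newcommand{\dd}{\mathsf d}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Occ}{\mathcal O}
\newcommand{\Di}{\mathcal D}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Ti}{\mathcal T}
\newcommand{\Ei}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{Singularities and densities of stable super-Brownian motion\\ at all times}
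\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study super-Brownian motion in $\R^d$ with branching index $\gamma\in(1,2)$. In every dimension and simultaneously at all times, we show that its spectrum of singularities is $\gamma h-2$ for $\frac2\gamma\le h\le\min(\frac{2}{\gamma-1},\frac{d+2}{\gamma})$, and that the times at which an exponent $h<\frac2\gamma$ occurs have dimension $\frac{\gamma h}2$. This removes the restrictions $d\ge2$ and $h<d$ from a theorem of Balan\c ca and Mytnik, and the range of exponents is optimal. For $d<\frac{2}{\gamma-1}$ we prove their conjecture that a density exists at every time which is not a jump time. For $d=1$ we show that a continuous density fails to exist on a set of times of dimension exactly $\frac\gamma2$, and we complete the H\"older spectrum of Mytnik and Wachtel.
\end{abstract}

\section{Introduction and main results}

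Fix $d\ge1$ and $\gamma\in(1,2)$. The stable super-Brownian motion $X$ is the c\`adl\`ag Markov process, with values in the finite measures on $\R^d$, for which $\mathbb E\,e^{-\bk{X_t,\varphi}}=e^{-\bk{X_0,v(t,\cdot)}}$, where $v$ solves the log-Laplace equation
\begin{equation}
 \partial_t v=\Delta v-v^\gamma,\qquad v(0,\cdot)=\varphi\ge0 .
\end{equation}
It starts from a deterministic finite measure $\mu\ne0$. We write
\begin{equation}
 \beta=\gamma-1,\qquad D=d\wedge\frac2\beta,\qquad h_*=\frac{D+2}{\gamma}=\frac2\beta\wedge\frac{d+2}{\gamma}.
\end{equation}
Thus $h_*=D$ if $d\ge2/\beta$, while $d<h_*<d+2$ if $d<2/\beta$.

Much is known about $X_t$ at a fixed time. Before extinction its support has dimension $D$ \cite{Del,DL}. It has a density if $d<2/\beta$ and is singular otherwise \cite{Fle}. Mytnik and Perkins \cite{MP} showed that the density is continuous for $d=1$, whereas for $d\ge2$ it is unbounded on every open set of positive mass. For $d=1$, the optimal local H\"older index $2/\gamma-1$ was found by Fleischmann, Mytnik and Wachtel \cite{FMW}. Mytnik and Wachtel \cite{MW} then proved that, for each fixed $t$ and each fixed $\eta\in[2/\gamma-1,3/\gamma-1)\setminus\{1\}$, the points with H\"older exponent $\eta$ almost surely have dimension $\gamma(1+\eta)-2$. For quadratic branching the multifractal picture is different; see Perkins and Taylor \cite{PT}.

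The closest work to ours is that of Balan\c ca and Mytnik \cite{BM}, who considered all times at once. Building on the analysis of stable trees in \cite{Bal} (see also \cite{BBS}), they studied the exponent
\begin{equation}
 \alpha_t(x)=\liminf_{\varrho\to0}\frac{\log X_t(B(x,\varrho))}{\log\varrho}.
\end{equation}
Their Theorem~1 gives the spectrum $\gamma h-2$ at all times, for $d\ge2$ and $h\in[2/\gamma,2/\beta]\cap[0,d)$. It also gives the dimension $\gamma h/2$ for the times at which an exponent $h\in[0,2/\gamma)\cap[0,d)$ occurs. The condition $h<d$ reflects the fact that $\alpha_t$ does not see the fluctuations of a positive bounded density. So in low dimension the upper part of the spectrum was missing, and for $d=1$ no part of the spectrum common to all times was obtained.

To describe these fluctuations we subtract a polynomial, as Calder\'on and Zygmund did for integrable functions \cite{CZ}. Identify a polynomial $P$ with the signed measure $P(y)\,dy$, let $|\cdot|$ denote total variation, and set
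\begin{equation}\label{eq:H}
 H_t(x)=\sup\bigl\{h\ge0:\ |X_t-P|(B(x,\varrho))=O(\varrho^h)\text{ as }\varrho\to0\text{ for some polynomial }P\bigr\}.
\end{equation}
Since $|P|(B(x,\varrho))=O(\varrho^d)$, we have $H_t\ge\alpha_t$ and $H_t\wedge d=\alpha_t\wedge d$. Hence, for $h<d$, the level set
\[
 E(h,X_t)=\{x\in\R^d: H_t(x)=h\}
\]
is exactly the one studied in \cite{BM}. When $X_t$ has a density, $H_t-d$ is its pointwise H\"older exponent in the $L^1$ sense. Our main result holds with no restriction on the dimension.

\begin{theorem}\label{th:1}
Let $d\ge1$ and $\gamma\in(1,2)$. The following statements hold almost surely.
\begin{enumerate}[(a)]
\item For every $t>0$, every open set $V$ with $X_t(V)>0$ and every $h\in[2/\gamma,h_*]$, the set $E(h,X_t)\cap V$ is non-empty and
\[
 \dimH\bigl(E(h,X_t)\cap V\bigr)=\gamma h-2 .
\]
\item For every $h\in[0,2/\gamma)$ and every open set $O\subset(0,\infty)\times\R^d$ charged by $dt\,X_t(dx)$,
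\[
 \dimH\bigl\{t:\ H_t(x)=h\text{ for some $x$ with }(t,x)\in O\bigr\}=\frac{\gamma h}2 .
\]
For every $t>0$, the set $\{H_t<2/\gamma\}$ is empty or has dimension zero.
\end{enumerate}
\end{theorem}

\begin{remark}
The formula in (a) cannot hold for any $h>h_*$, because $\gamma h-2$ then exceeds $D$ and $H_t=\infty$ outside the support. Compared with \cite[Theorem~1]{BM}, the new cases are all of (a) for $d=1$, the interval $[d,h_*]$ in (a) for $2\le d\le2/\beta$, and the interval $[1,2/\gamma)$ in (b) for $d=1$. The remaining cases come out of the same proof, which uses neither trees nor the results of \cite{BM}.
\end{remark}

Remark~2 of \cite{BM} conjectures that for $d<2/\beta$ a density exists at all times except the jump times. The next theorem proves this. It also shows that Theorem~\ref{th:1} lists every exponent that occurs where the density is positive. We write $S_t=e^{t\Delta}$.

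\begin{theorem}\label{th:2}
Let $d<2/\beta$. Almost surely, the limit
\[
 \Xd(t,x)=\lim_{s\uparrow t}S_{t-s}X_s(x)\in[0,\infty]
\]
exists for all $(t,x)\in(0,\infty)\times\R^d$ and has the following properties.
\begin{enumerate}[(a)]
\item $\Xd$ is jointly lower semicontinuous, and $X_{t-}(dx)=\Xd(t,x)\,dx$ for every $t>0$. In particular, $X_t$ is absolutely continuous if and only if $t$ is not a jump time. At a jump time its singular part is a single atom.
\item For every $t>0$, we have $H_t\le h_*$ at every point of the open set $\{\Xd(t,\cdot)>0\}$, with equality at Lebesgue-almost every point of this set.
\end{enumerate}
\end{theorem}

An integral exponent such as \eqref{eq:H} is needed for $d\ge2$, where the density is unbounded. For $d=1$ we can also treat the classical exponent. If $X_t$ has a continuous density $f$, let $\eta_t(x)$ be the supremum of the $\eta\ge0$ such that $|f(y)-P(y)|=O(|y-x|^\eta)$ as $y\to x$, for some polynomial $P$.

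\begin{theorem}\label{th:3}
Let $d=1$. There is a random set $\Ei$ of times, containing each fixed time with probability zero, such that the following statements hold almost surely.
\begin{enumerate}[(a)]
\item For every positive $t\notin\Ei$, the measure $X_t$ has a locally H\"older continuous density. The set $\Ei$, the set of times without a continuous density, and the set of times without a locally bounded density all have Hausdorff dimension $\gamma/2$.
\item For every positive $t\notin\Ei$, every open set $V$ with $X_t(V)>0$ and every $\eta\in[2/\gamma-1,3/\gamma-1]$,
\[
 \dimH\{x\in V:\eta_t(x)=\eta\}=\gamma(1+\eta)-2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bound $\gamma/2$ in (a) is due to \cite{BM}. Part (b) makes the theorem of \cite{MW}, for Brownian motion and critical branching, uniform in $t$ and $\eta$. It includes the values $\eta=1$ and $\eta=3/\gamma-1$. The formula at $\eta=1$, and at the endpoint when $3/\gamma-1\ge1$, was conjectured in the remarks following the main theorem of \cite{MW}.
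\end{remark}

\begin{remark}
We do not study exponents larger than $h_*$. For $d<2/\beta$ they can occur only where $\Xd$ vanishes, a set which carries no mass of $X_{t-}$. For the boundary of the zero set under quadratic branching, see \cite{MMP,HP}.
\end{remark}

The proofs read the regularity of $X_t$ from the sizes of nearby jumps. This idea goes back to Jaffard's work on L\'evy processes \cite{Jaf}, and it was used for superprocesses at a fixed time in \cite{FMW,MW}. The main difficulty in \cite{MW} is that the effects of several jumps may cancel; it is shown there that this happens only on a set of smaller dimension. We show that, below $h_*$, cancellation does not change the exponent at any point or any time.

Section~\ref{sec:2} states this fact as Proposition~\ref{prop:main}, collects some exponential inequalities and constructs the density. Section~\ref{sec:3} proves Proposition~\ref{prop:main}. Section~\ref{sec:4} computes the dimensions of the sets defined by the jumps, and Section~\ref{sec:5} deduces the three theorems. An elementary approximation lemma is in the appendix.

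\section{Notations and preliminary properties}\label{sec:2}

\subsection{Jumps and the martingale decomposition}

Balls are closed. We write $p_t$ for the kernel of $S_t$, $\bm\delta_y$ for a Dirac mass, and $\delta_n=2^{-n}$.

We use the following description of $X$; see \cite[Section~6.1]{Daw} and \cite[Lemma~1.6 and (1.9)]{FMW}. Every discontinuity has the form $X_s-X_{s-}=r\bm\delta_y$ with $r>0$, and we call $(s,y,r)$ a \emph{jump} of size $r$. The point measure $N$ of the jumps has compensator
\begin{equation}\label{eq:comp}
 \widehat N(ds,dy,dr)=c_\gamma\,ds\,X_s(dy)\,r^{-1-\gamma}dr .
\end{equation}
Put $M(ds,dy)=\int r\,(N-\widehat N)(ds,dy,dr)$. For a bounded Borel function $\varphi$ and $T>0$, almost surely,
\begin{equation}\label{eq:green}
 \bk{X_t,S_{T-t}\varphi}=\bk{\mu,S_T\varphi}+\int_0^t\!\!\int S_{T-s}\varphi(y)\,M(ds,dy),\qquad 0\le t\le T .
\end{equation}
The cited formula is the case where $t=T$ and $\varphi$ is continuous. It extends to Borel $\varphi$ by a monotone class argument, and to all $t$ by applying it to $S_{T-t}\varphi$ and using right-continuity.

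The total mass is a non-negative martingale, so $Z=1+\sup_t\bk{X_t,1}$ is finite. All jumps have size at most $Z$. The predictable set $\{(s,y):y\notin\supp X_{s-}\}$ is not charged by $\widehat N$, so it contains no jump. Therefore, almost surely, for all $t>0$ and all open $V$,
\begin{equation}\label{eq:left}
 X_t(V)>0\quad\Longrightarrow\quad X_{t-}(V)>0 .
\end{equation}

Let $\Cyl(t,x,\varrho)=\{(s,y):0\le s\le t,\ t-s\le\varrho^2,\ |y-x|\le\varrho\}$. Let $J(t,x,\varrho)$ be the largest size of a jump located in this cylinder, or $0$ if there is none. We also set
\begin{align*}
 m(t,x,\varrho)&=\sup\bigl\{X_s(B(x,\varrho)):(t-\varrho^2)^+\le s\le t\bigr\},\\
 J_p(t,x,\delta)&=\sup_{\varrho\ge\delta}(\delta/\varrho)^pJ(t,x,\varrho),\qquad
 \hj(t,x)=\liminf_{\varrho\to0}\frac{\log J(t,x,\varrho)}{\log\varrho}.
\end{align*}

\begin{proposition}\label{prop:main}
Almost surely, for all $t>0$ and $x\in\R^d$,
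\[
 H_t(x)\wedge h_*=\hj(t,x)\wedge h_* .
\]
If moreover $d<2/\beta$ and $\Xd(t,x)>0$, then $H_t(x)\le h_*$.
\end{proposition}

All estimates are proved for $(t,x)$ in $K=[1/b,b]\times[-b,b]^d$, where $b$ is an arbitrary integer, and we enlarge $b$ when needed. Constants $c,C\in(0,\infty)$ may be random and may depend on $b$ and on parameters that have been fixed. They do not depend on the scale or on the point of $K$. At scale $\delta_n$, with $n\ge2$, the notation $A\lesssim B$ means $A\le Cn^CB$.

\subsection{Exponential inequalities}

Part (i) of the next lemma is a pathwise form of the bounds for spectrally positive stable processes in \cite[Section~2.2]{FMW}. For $A\subset(0,\infty)\times\R^d$, put $\Occ_t(A)=\int_0^t\bk{X_s,\one_A(s,\cdot)}\,ds$. Let $N_t(A,a)$ be the number of jumps in $A$, up to time $t$, of size greater than $a$.

\begin{lemma}\label{lem:exp}
There are deterministic constants $c_0,c_1>0$ such that the following holds for all $a,u>0$.
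\begin{enumerate}[(i)]
\item Let $f$ be a bounded Borel function on $(t_0,T]\times\R^d$. With probability at least $1-2e^{-u}$, for all $t\in[t_0,T]$,
\[
 \Bigl|\int_{t_0}^t\!\!\int f\,dM-\sum_{t_0<s\le t,\ r|f(s,y)|>a}rf(s,y)\Bigr|
 \le au+c_0a^{-\beta}\int_{t_0}^t\bk{X_s,|f(s,\cdot)|^\gamma}\,ds,
\]
where the sum is over jumps.
\item Let $A$ be a Borel set and $\lambda\in\R$. With probability at least $1-e^{-u}$, for all $t$,
\[
 \lambda N_t(A,a)\le u+(e^\lambda-1)\,c_1a^{-\gamma}\Occ_t(A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_t$ be the last integral in (i), and let $F=a^{-1}rf\,\one_{\{r|f|\le a\}}$. By \eqref{eq:comp}, up to time $t$,
\[
 \int r|f|\one_{\{r|f|>a\}}\,d\widehat N=\frac{c_\gamma}{\beta}a^{-\beta}I_t,\qquad
 \int F^2\,d\widehat N=\frac{c_\gamma}{2-\gamma}a^{-\gamma}I_t .
\]
The processes $\exp\bigl(\pm\int F\,d(N-\widehat N)-\int(e^{\pm F}-1\mp F)\,d\widehat N\bigr)$ are positive local martingales starting from $1$. Each stays below $e^u$ with probability at least $1-e^{-u}$. Since $e^z-1-z\le z^2$ for $|z|\le1$, part (i) follows. For (ii), apply the same maximal inequality to the local martingale $\exp\bigl(\lambda N_t(A,a)-(e^\lambda-1)c_1a^{-\gamma}\Occ_t(A)\bigr)$, with $c_1=c_\gamma/\gamma$.
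\end{proof}

With $\lambda=-1$, the inequality in (ii) implies
\begin{equation}\label{eq:exist}
 c_1\Occ_t(A)\ge2ua^\gamma\quad\Longrightarrow\quad N_t(A,a)\ge1 .
\end{equation}
Because the jumps are positive, the martingales in \eqref{eq:green} with $\varphi\ge0$ are almost increasing, in the following sense.

\begin{lemma}\label{lem:mono}
Let $\varphi\ge0$ be bounded and Borel. For $t\in[t_0,T]$ put
\[
 Y_t=\bk{X_t,S_{T-t}\varphi},\qquad Y_t^*=\sup_{t_0\le s\le t}Y_s,\qquad \theta=\int_0^{T-t_0}\|S_\tau\varphi\|_\infty^\beta\,d\tau .
\]
With probability at least $1-2e^{-u}$, for all $t_0\le s\le t\le T$:
\begin{enumerate}[(a)]
\item $Y_t\ge(1-2c_0a^{-\beta}\theta)Y_s-2au$;
\item if every jump $(s',y,r)$ with $t_0<s'\le t$ satisfies $rS_{T-s'}\varphi(y)\le a$, then $(1-c_0a^{-\beta}\theta)Y_t^*\le Y_{t_0}+au$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exp}(i) to $f(s,\cdot)=S_{T-s}\varphi$, for which $\bk{X_s,f(s,\cdot)^\gamma}\le\|f(s,\cdot)\|_\infty^\beta Y_s$. On $[t_0,t]$, the process $Y-Y_{t_0}$ is then within $au+c_0a^{-\beta}\theta Y_t^*$ of a non-decreasing function. Hence $Y_t\ge(1-2c_0a^{-\beta}\theta)Y^*_t-2au$, which gives (a); that claim is trivial if the factor is negative. In case (b) the non-decreasing function vanishes.
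\end{proof}

These inequalities will be used uniformly, as follows. Suppose that for each $n$ we have $2^{O(n)}$ deterministic choices of the parameters in Lemmas~\ref{lem:exp} and~\ref{lem:mono}. By the Borel--Cantelli lemma, almost surely, for all large $n$, the inequalities hold with $u=n^2$ for all these choices and all $t$. The parameters will always include every \emph{threshold}, by which we mean a power of two $a\in[\delta_n^{d+4},\delta_n^{-1}]$. The threshold, like a point of a grid, can therefore be chosen after the path is known.

Finally, we record how the kernels are estimated. Given $(t,x)$ and $\delta$, put $\dd_\delta(s,y)=\delta\vee\sqrt{t-s}\vee|y-x|$ for $s\le t$. A derivative of order $j$ of $p_\tau(z)$ in $z$ is bounded by $C(\sqrt\tau+|z|)^{-d-j}$, so our kernels will satisfy $|f|\le C(\delta/\dd_\delta)^p$ for some $p$. In that case every jump up to time $t$ satisfies
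\begin{equation}\label{eq:kerJ}
 r|f(s,y)|\le CJ_p(t,x,\delta).
\end{equation}
Suppose in addition that $p=d+2$, that $q\le d$, and that $m(t,x,\varrho)\le\Lambda\varrho^q$ for all $\varrho\ge\delta$. Decomposing according to the value of $\dd_\delta$ gives
\begin{equation}\label{eq:kerI}
 \int_0^t\bk{X_s,|f(s,\cdot)|^\gamma}\,ds\le C\sum_{i\ge0}2^{-i\gamma(d+2)}\Lambda(2^i\delta)^{q+2}\le C\Lambda\delta^{q+2}.
\end{equation}

\subsection{The density in low dimension}

\begin{lemma}\label{lem:density}
Let $d<2/\beta$ and $\eta_*=h_*-d=(2-d\beta)/\gamma$. Almost surely the limit $\Xd$ exists everywhere and Theorem~\ref{th:2}(a) holds. Moreover, with $\eps_n=Cn^2\delta_n^{\eta_*}$, for all large $n$, all $(t,x)\in K$ and all $s\in[t-\delta_n^2,t)$,
\begin{equation}\label{eq:onesided}
 \Xd(t,x)\ge(1-\eps_n)S_{t-s}X_s(x)-\eps_n .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_n$. For $(t',x')$ in the grid $\delta^{d+4}\Z^{1+d}$ and near $K$, apply Lemma~\ref{lem:mono}(a) with
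\[
 t_0=t'-5\delta^2,\qquad T=t'-\delta^2/2,\qquad\varphi=p_{\delta^2/2}(x'-\cdot),\qquad a=\delta^{\eta_*}.
\]
Then $Y_s=S_{t'-s}X_s(x')$ and $\theta\le C\delta^{2-d\beta}$, so $a^{-\beta}\theta\le C\delta^{\eta_*}$. The map $(t,x)\mapsto S_{t-s}X_s(x)$ is $C\delta^{-d-2}$-Lipschitz on $\{t-s\ge\delta^2/2\}$, and $\eta_*<2$. Passing to the nearest grid point, we obtain for all large $n$ and all $(t,x)\in K$
\begin{equation}\label{eq:step}
 S_{t-s'}X_{s'}(x)\ge(1-\eps_n)S_{t-s}X_s(x)-\eps_n
\end{equation}
whenever $t-\delta_{n-1}^2\le s\le s'\le t-\delta_n^2$. Since $\sum_{l>n}\eps_l\le C\eps_n$, chaining shows that \eqref{eq:step} holds, with a larger constant, whenever $t-\delta_n^2\le s\le s'<t$. Take the lower limit in $s'$, then the upper limit in $s$, and let $n\to\infty$. This shows that the limit $\Xd(t,x)$ exists, and \eqref{eq:onesided} follows.

For fixed $s\in(t-\delta_n^2,t)$, inequality \eqref{eq:onesided} applies to all $(t',x')$ near $(t,x)$, and its right side is continuous. Hence
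\[
 \liminf_{(t',x')\to(t,x)}\Xd(t',x')\ge(1-\eps_n)S_{t-s}X_s(x)-\eps_n .
\]
Letting $s\uparrow t$ and $n\to\infty$ proves lower semicontinuity.

Let $\varphi\ge0$ be continuous with compact support. As $s\uparrow t$, we have $\int\varphi\,S_{t-s}X_s=\bk{X_s,S_{t-s}\varphi}\to\bk{X_{t-},\varphi}$. Fatou's lemma gives $\int\varphi\,\Xd(t,\cdot)\le\bk{X_{t-},\varphi}$. Integrating \eqref{eq:onesided} against $\varphi$ gives the reverse inequality.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}: pointwise exponents and jumps}\label{sec:3}

\subsection{Upper bound estimates}

We first bound the mass of a ball, and then the distance from $X_t$ to affine functions, in terms of the jumps.

\begin{lemma}\label{lem:mass}
Almost surely, for all $n\ge2$, $(t,x)\in K$, $q\in[0,D]$ and $\Lambda\ge1$: if $J(t,x,\varrho)\le\Lambda\varrho^q$ for all $\varrho\ge\delta_n$, then $m(t,x,\varrho)\lesssim\Lambda\varrho^q$ for all $\varrho\ge\delta_n$. The implied constants do not depend on $q$ or $\Lambda$.
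\end{lemma}

\begin{proof}
The hypothesis at scale $\delta_n$ implies the hypothesis at larger scales, and $m\le Z$. So it suffices to treat $\varrho=\delta=\delta_n$ with $n$ large. Choose $T\in\delta^2\Z$ with $0\le T-t<\delta^2$ and $z\in\delta\Z^d$ with $|z-x|\le\sqrt d\,\delta$. Use Lemma~\ref{lem:mono} with $t_0=0$ and $\varphi=\delta^dp_{\delta^2}(z-\cdot)$. Then $m(t,x,\delta)\le CY_t^*$, $Y_0\le C\delta^d$, and
\[
 \theta\le C\int_0^{b+1}\Bigl(\frac{\delta^2}{\tau+\delta^2}\Bigr)^{d\beta/2}d\tau\le Cn\,\delta^{\beta D}.
\]
Also $S_{T-s}\varphi\le C(\delta/\dd_\delta)^d$ for $s\le t$. By \eqref{eq:kerJ}, there is a threshold $a\le C(n^{1/\beta}\delta^D+J_d(t,x,\delta))$ for which $c_0a^{-\beta}\theta\le1/2$ and the condition in Lemma~\ref{lem:mono}(b) holds. Thus $Y^*_t\lesssim\delta^D+J_d(t,x,\delta)\le2\Lambda\delta^q$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $d<2/\beta$. Almost surely the following holds for every $\Lambda\ge1$, with constants depending on $\Lambda$. If $(t,x)\in K$ and $J(t,x,\varrho)\le\Lambda\varrho^d$ for all $\varrho\ge\delta_n$, then there is an affine function $P$ such that
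\[
 |X_t-P|(B(x,\delta_n))\lesssim\Theta:=\delta_n^{h_*}+J_{d+2}(t,x,\delta_n).
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large, and we write $\delta=\delta_n$. By Lemma~\ref{lem:mass}, $m(t,x,\varrho)\lesssim\varrho^d$ for $\varrho\ge\delta$.

Suppose that $f$ belongs to one of our deterministic families and that $|f|\le C(\delta/\dd_\delta)^{d+2}$ on the time interval of integration, which is contained in $[0,t]$. Take a threshold $a$ comparable to $\Theta$ and larger than the right side of \eqref{eq:kerJ}. The sum in Lemma~\ref{lem:exp}(i) is then empty. By \eqref{eq:kerI}, the integral on the right in that lemma is $\lesssim\delta^{d+2}\le\Theta^\gamma$. Therefore
\begin{equation}\label{eq:smallint}
 \Bigl|\int\!\!\int f\,dM\Bigr|\lesssim\Theta .
\end{equation}

Choose $t_0\in\delta^2\Z$ with $\delta^2\le t-t_0<2\delta^2$, and put $U=S_{t-t_0}X_{t_0}$. Let $\partial^2$ be a spatial derivative of order two and let $z\in B(x,\delta)$. Replacing $(t,z)$ by the nearest point $(t',z')$ of $\delta^{d+4}\Z^{1+d}$ changes $\delta^{d+2}\partial^2U(z)$ by at most $C\delta^{d+2}$. Apply \eqref{eq:green} and \eqref{eq:smallint} on $(0,t_0]$ to $f=\delta^{d+2}(\partial^2p_{t'-s})(z'-y)$. The term involving $\mu$ is $O(\delta^{d+2})$, so $\delta^{d+2}|\partial^2U(z)|\lesssim\Theta$. The first-order Taylor polynomial $P$ of $U$ at $x$ thus satisfies $\int_{B(x,\delta)}|U-P|\lesssim\Theta$.

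It remains to compare $X_t$ with $U$. Choose $T\in\delta^2\Z$ with $\delta^2\le T-t<2\delta^2$ and $z\in\delta\Z^d$ with $|z-x|\le\sqrt d\,\delta$. Put $\psi=\delta^dp_{T-t}(z-\cdot)$, so that $\psi\ge c$ on $B(x,\delta)$. On $(t_0,t]$, the kernel $f=\delta^dp_{T-s}(z-y)$ is bounded by $C(\delta/\dd_\delta)^{d+2}$, by Gaussian decay. Hence
\[
 |\bk{X_t-U,\psi}|=\Bigl|\int_{t_0}^t\!\!\int f\,dM\Bigr|\lesssim\Theta .
\]
The same kernel bound at $s=t_0$, together with the bound on $m$, gives $\bk{U,\psi}\lesssim\delta^d$.

Since $X_t\ge X_{t-}$, inequality \eqref{eq:onesided} shows that the negative part $(X_t-U)^-$ has density at most $\eps_{n-1}(U+1)$ on $B(x,1)$. Elsewhere its density is at most $U$, and $\psi\le Ce^{-c/\delta^2}$ there. So $\bk{(X_t-U)^-,\psi}\lesssim\delta^{d+\eta_*}=\delta^{h_*}$. We conclude that
\[
 \bk{|X_t-U|,\psi}=\bk{X_t-U,\psi}+2\bk{(X_t-U)^-,\psi}\lesssim\Theta .\qedhere
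\]
\end{proof}

\subsection{Lower bound estimates}

We now show that a large jump cannot be hidden by other jumps. The reason is that only boundedly many jumps of comparable size lie near it. We can then find a wide range of distances at which there is none, and test $X_t$ against a function that is positive on all the closer ones. Fix $\kappa\in(h_*,d+2)$.

\begin{lemma}\label{lem:vis}
Almost surely the following holds. Let $t>0$, $x_0\in\R^d$ and $0<h\le\kappa$ satisfy $H_t(x_0)>h$, and let $\eps\in(0,1)$ be rational. For all large $n$, all $x\in B(x_0,1)$ and all $q\in[0,D]$ such that
\begin{equation}\label{eq:vishyp}
 m(t,x,\varrho)\le\delta_n^{-\eps}\varrho^q\qquad\text{for all }\varrho\ge\delta_n,
\end{equation}
we have
\[
 J(t,x,\delta_n)\le\delta_n^{-2\eps}\max\bigl\{\delta_n^{(q+2)/\gamma},\ (\delta_n+|x-x_0|)^h\bigr\}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_n$, $J(\varrho)=J(t,x,\varrho)$ and $\Cyl(\varrho)=\Cyl(t,x,\varrho)$. Assume that $J(\delta)>\delta^{(q+2)/\gamma-2\eps}$, since otherwise there is nothing to prove. Fix a rational $\vartheta>0$ with $4(d+4)\vartheta\le\eps$ and $\vartheta<1-h_*/\kappa$.

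\smallskip\noindent\emph{Step 1: a dominant scale.}
Let $\varrho_0$ maximise $\varrho^{-\kappa}J(\varrho)$ among the powers of two $\varrho\ge\delta$, and put $r_0=J(\varrho_0)$. The maximum exists because $J\le Z$. Then
\begin{equation}\label{eq:dominant}
 r_0\ge(\varrho_0/\delta)^\kappa J(\delta),\qquad J(\varrho)\le2^\kappa r_0(\varrho/\varrho_0)^\kappa\quad\text{for }\varrho\ge\varrho_0 .
\end{equation}
As $J(\delta)\ge\delta^{h_*}$ and $r_0\le Z$, we have $\varrho_0\le C\delta^{1-h_*/\kappa}$. So $\bar\varrho:=2^{\lfloor\vartheta n\rfloor}\varrho_0\le1$ for large $n$. Since $\kappa\ge(q+2)/\gamma$, we also have $r_0^\gamma\ge\delta^{-2\gamma\eps}\varrho_0^{q+2}$. By the choice of $\vartheta$, this gives
\begin{equation}\label{eq:noise}
 \delta^{-\eps}\bar\varrho^{\,q+2}\le\delta^{3\eps/4}(\delta^\vartheta r_0)^\gamma .
\end{equation}

\smallskip\noindent\emph{Step 2: few large jumps.}
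Apply Lemma~\ref{lem:exp}(ii) with $e^\lambda=\delta^{-\eps/2}$ to all thresholds $a$ and all sets
\[
 A=(t_1,\infty)\times B(z,2\sqrt d\,\varrho),
\]
where $\varrho\in[\delta,1]$ is a power of two and $(t_1,z)\in\varrho^2\Z\times\varrho\Z^d$ lies in a bounded region. There are $2^{O(n)}$ such choices, so the Borel--Cantelli lemma applies with $u=C_1n$ for a deterministic $C_1$. For large $n$, it follows that $N_t(A,a)\le k_0$ whenever $c_1a^{-\gamma}\Occ_t(A)\le\delta^{\eps/2}$. Here $k_0$ is an integer that does not depend on $n$.

Choose such a set $A$ whose part up to time $t$ contains $\Cyl(\bar\varrho)$ and is contained in $\Cyl(3\sqrt d\,\bar\varrho)$. Choose $a\in[\delta^\vartheta r_0/2,\delta^\vartheta r_0]$. By \eqref{eq:vishyp} and \eqref{eq:noise}, $a^{-\gamma}\Occ_t(A)\le C\delta^{3\eps/4}$. Hence $\Cyl(\bar\varrho)$ contains at most $k_0$ jumps of size greater than $\delta^\vartheta r_0$.

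\smallskip\noindent\emph{Step 3: an empty shell.}
Fix an integer $L$ with $(d+2-\kappa)L\ge d+3$. Put $l=\lfloor\vartheta n/L^{k_0+1}\rfloor$ and $l_i=L^il$ for $0\le i\le k_0+1$. The $k_0+1$ shells
\[
 \Cyl(2^{l_{i+1}}\varrho_0)\setminus\Cyl(2^{l_i}\varrho_0),\qquad0\le i\le k_0,
\]
are disjoint and contained in $\Cyl(\bar\varrho)$. So one of them has no jump of size greater than $\delta^\vartheta r_0$. Fix this $i$, and put $\varrho=2^{l_i}\varrho_0$.

\smallskip\noindent\emph{Step 4: the test function.}
Choose $T\in\varrho^2\Z$ with $4d\varrho^2\le T-t<(4d+1)\varrho^2$, and $z\in\varrho\Z^d$ with $|z-x|\le\sqrt d\,\varrho$. Put
\[
 f(s,y)=-\varrho^{d+2}\Delta p_{T-s}(z-y),\qquad0<s\le T-\varrho^2 .
\]
These kernels form a deterministic family of size $2^{O(n)}$, and $|f|\le C(\varrho/\dd_\varrho)^{d+2}$ for $s\le t$. We have $-\Delta p_\tau(w)\ge p_\tau(w)/(4\tau)$ when $|w|^2\le\tau$. Hence $f\ge c$ on $\Cyl(\varrho)$.

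A jump in the chosen shell satisfies $r|f|\le C\delta^\vartheta r_0\le C2^{-l}r_0$. By \eqref{eq:dominant} and $\kappa<d+2$, a jump up to time $t$ that lies beyond this shell satisfies
\[
 r|f|\le Cr_0\,2^{\kappa l_{i+1}-(d+2)(l_{i+1}-l_i)}\le C2^{-l_i}r_0\le C2^{-l}r_0 .
\]
Take a threshold $a$ comparable to $2^{-l}r_0$ and larger than both bounds and than $\delta^\vartheta r_0$. Then all the terms of the sum in Lemma~\ref{lem:exp}(i) come from $\Cyl(\varrho)$, and so they are positive. The jump of size $r_0$ contributes at least $cr_0$.

By \eqref{eq:kerI}, \eqref{eq:vishyp} and \eqref{eq:noise}, the error term in that lemma is at most $Cn^2a$. This is $o(r_0)$, because $l\ge cn$. The term involving $\mu$ in \eqref{eq:green} is $O(\varrho^{d+2})$, which is also $o(r_0)$ by \eqref{eq:noise} and $r_0\le Z$. For large $n$ we obtain
\begin{equation}\label{eq:signal}
 \bk{X_t,f(t,\cdot)}\ge cr_0 .
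\end{equation}

\smallskip\noindent\emph{Step 5: comparison with a polynomial.}
Since $H_t(x_0)>h$ and $h<d+2$, there is an affine $P$ such that $|X_t-P|(B(x_0,R))\le CR^h(1+R)^{d+1}$ for all $R>0$. The function $f(t,\cdot)$ is orthogonal to affine functions, and $|f(t,y)|\le C(1+|y-z|/\varrho)^{-2d-4}$. Summing over dyadic annuli around $z$ gives
\[
 \bk{X_t,f(t,\cdot)}\le C(\varrho+|x-x_0|)^h\le C(\varrho/\delta)^\kappa(\delta+|x-x_0|)^h .
\]
On the other hand, $r_0\ge\delta^{\kappa\vartheta}(\varrho/\delta)^\kappa J(\delta)$ by \eqref{eq:dominant}. With \eqref{eq:signal} this yields $J(\delta)\le C\delta^{-\kappa\vartheta}(\delta+|x-x_0|)^h$. Since $\kappa\vartheta<\eps$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $(t,x_0)$, and write $\hj=\hj(t,x_0)$ and $H=H_t(x_0)$.

If $0\le h<\hj$, there is $\Lambda$ such that $J(t,x_0,\varrho)\le\Lambda\varrho^h$ for all $\varrho>0$. If $h\le D$, Lemma~\ref{lem:mass} gives $H\ge\alpha_t(x_0)\ge h$. If $D<h<h_*$, then $d<2/\beta$, and Lemmas~\ref{lem:reg} and~\ref{lem:camp} give $H\ge h$. Thus $H\ge\hj\wedge h_*$.

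Now suppose that $\hj<h_*$ and $\hj<h<H\wedge\kappa$. Put $q=\hj\wedge D$. Then $(q+2)/\gamma>\hj$: either $q=D$ and $(q+2)/\gamma=h_*$, or $q=\hj<2/\beta$. For every $\eps$ and all large $n$, we have $J(t,x_0,\varrho)\le\delta_n^{-\eps/2}\varrho^q$ for $\varrho\ge\delta_n$. By Lemma~\ref{lem:mass}, \eqref{eq:vishyp} holds at $x=x_0$. Lemma~\ref{lem:vis} then gives $\hj\ge\min\{(q+2)/\gamma,h\}-2\eps$, which is false for small $\eps$. This proves the first claim.

For the second claim, suppose that $d<2/\beta$, $\Xd(t,x_0)>0$ and $h_*<h<H\wedge\kappa$. By the first claim, $\hj\ge h_*$. Choose $h'\in(d,h_*)$, and then $\vartheta>0$ with $(1-\vartheta)h\ge h_*$ and $(1-\vartheta)h'\ge d$. Put $R=\delta_n^{1-\vartheta}$.

By lower semicontinuity, $\Xd\ge c$ near $(t,x_0)$. The set $[t-\delta_n^2,t]\times B(x_0,R)$ contains a product of a dyadic interval and a dyadic cube, of volume at least $c\delta_n^2R^d$. Apply \eqref{eq:exist} to all such products. For large $n$, this gives a jump at a time in $[t-\delta_n^2,t]$ and at a point $x\in B(x_0,R)$, with
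\[
 J(t,x,\delta_n)\ge c(n^{-2}\delta_n^2R^d)^{1/\gamma}=cn^{-2/\gamma}\delta_n^{h_*-\vartheta d/\gamma}.
\]
For $\varrho\ge\delta_n$ we have $J(t,x,\varrho)\le Z\wedge C(\varrho+R)^{h'}\le C\varrho^d$. By Lemma~\ref{lem:mass}, \eqref{eq:vishyp} holds with $q=d$. Lemma~\ref{lem:vis} gives $J(t,x,\delta_n)\le C\delta_n^{h_*-2\eps}$. This is a contradiction if $2\eps<\vartheta d/\gamma$.
\end{proof}

\section{Dimensions of the sets defined by the jumps}\label{sec:4}

\subsection{Upper bound estimates}

Call a set $A\subset\R^d$ \emph{$h$-sparse} if there are families $\mathcal B_n$, each made of $\lesssim1+\delta_n^{2-\gamma h}$ balls of radius $\delta_n$, such that every point of $A$ lies in a ball of $\mathcal B_n$ for infinitely many $n$. Such a set has dimension at most $(\gamma h-2)^+$. Let $\Ti(h)$ be the set of times $t>0$ such that, for infinitely many $n$, a jump of size greater than $\delta_n^h$ occurs during $[t-\delta_n^2,t]$.

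\begin{lemma}\label{lem:ub}
Almost surely, for all large $n$, all $t\le b$ and all $a\ge\delta_n^{d+4}$, the number of jumps of size greater than $a$ during $[t-\delta_n^2,t]$ is at most $C(n^2+\delta_n^2a^{-\gamma})$. For all $h\in(0,d+2)$ and $t>0$, the set $\{x:\hj(t,x)<h\}$ is $h$-sparse, and $\dimH\Ti(h)\le\gamma h/2$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:exp}(ii) with $\lambda=1$, applied to $I\times\R^d$ for the dyadic intervals $I$ of length $\delta_n^2$. If $\hj(t,x)<h$, then $J(t,x,\delta_n)>\delta_n^h$ for infinitely many $n$. The balls centred at the jumps counted with $a=\delta_n^h$ therefore give the required families.

In the same way, at most $C(n^2+\delta_n^{-\gamma h})$ jumps of size greater than $\delta_n^h$ occur during $[0,b]$. The intervals of length $\delta_n^2$ that start at their times cover each point of $\Ti(h)\cap[0,b]$ infinitely often.
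\end{proof}

\subsection{Lower bound estimates}

To show that a set has no efficient cover, we construct one of its points that avoids a given cover. The construction is in the spirit of large intersection and mass transference arguments \cite{Fal94,BV}. What makes it work for all times and exponents at once is that an efficient cover removes few cubes at each scale. We can thus take a union bound over all the possible lists of removed cubes.

Put $\sigma_k=2^{-k^2}$ and $R_k=k^2\sigma_k$. Let $\Di_k$ be the grid of half-open cubes of side $\sigma_k$, and let $\Ii_k$ be the family of intervals $(i\sigma_k^2,(i+1)\sigma_k^2]$. We write $F^R$ for the closed $R$-neighbourhood of $F$. For large $k$ and $0<\tau\le6\sigma_k^2$,
\begin{equation}\label{eq:tail}
 \int_{|z|>R_k}p_\tau(z)\,dz\le e^{-k^3}.
\end{equation}

A \emph{word of level $k$} is a non-empty finite list $w$ of elements of $\bigcup_{j\le k+1}(\Di_j\cup\Ii_j)$, where the cubes meet $[-b,b]^d$ and the intervals meet $[0,b]$. There are at most $e^{O(k^2)\ell}$ words of length $|w|=\ell$. Below, sets and times are obtained from $(k,w)$ by finitely many fixed deterministic rules, and we say that they are \emph{coded} by $w$.

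Use Lemma~\ref{lem:mono}(a) and \eqref{eq:exist} with $u=k^3|w|$. The probabilities of failure are summable over all words and all large $k$. So, almost surely, for all large $k$ and all words $w$ of level $k$, the next two statements hold.

\begin{itemize}
\item[(P)] If $F\subset\R^d$ and $T\in[1/b,b]$ are coded by $w$, then for $T-6\sigma_k^2\le s\le s'\le T$,
\[
 \bk{X_{s'},S_{T-s'}\one_F}\ge(1-k^{-2})\bk{X_s,S_{T-s}\one_F}-k^C|w|\,\sigma_k^{2/\beta}.
\]
\item[(E)] If $A\subset(0,\infty)\times\R^d$ is coded by $w$, if $a\in[\sigma_k^{d+4},1]$, and if $\Occ_\infty(A)\ge Ck^3|w|a^\gamma$, then $A$ contains a jump of size greater than $a$.
\end{itemize}

For (P) we took $a=(12c_0k^2\sigma_k^2)^{1/\beta}$ and used $\theta\le6\sigma_k^2$. For (E) we took a further union over the $O(k^2)$ relevant powers of two. The event on which (P) and (E) hold does not depend on the exponents, times or covers considered below.

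As a first consequence, a large jump leaves mass behind. For large $k$, every jump $(s,y,r)$ in $K$ with $r\ge2^k\sigma_k^{2/\beta}$ satisfies
\begin{equation}\label{eq:persist}
 X_{s'}(B(y,3R_k))\ge r/2\qquad\text{for all }s'\in[s,s+5\sigma_k^2].
\end{equation}
To see this, apply (P) and \eqref{eq:tail} with $F=Q^{R_k}$, where $y\in Q\in\Di_k$, and with $T\in\sigma_k^2\Z\cap[s+5\sigma_k^2,s+6\sigma_k^2]$. These are coded by a word of length two.

\begin{lemma}\label{lem:space}
Almost surely the following holds. Let $t>0$, let $V$ be open with $X_t(V)>0$, and let $h\in[2/\gamma,h_*]$. Let $A$ be a countable union of sets, each of which is $h'$-sparse for some $h'<h$. Then
\[
 \Bigl\{x\in V\setminus A:\ \hj(t,x)\le h,\ \ \limsup_{\varrho\to0}\varrho^{-h_*}X_t(B(x,\varrho))=\infty\Bigr\}
\]
is non-empty and has dimension at least $\gamma h-2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a gauge.}
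Put $\xi=\gamma h-2\in[0,D]$. For $j\ge4$, let $\xi_j$ be the point of $[j^{-1/2},D-j^{-1/2}]$ nearest to $\xi$. Define
\[
 g_k=\prod_{4\le j<k}(\sigma_{j+1}/\sigma_j)^{\xi_j},\qquad r_k=2^{-k}(\sigma_k^2g_k)^{1/\gamma}.
\]
Then $g_k=\sigma_k^{\xi+o(1)}$ and $r_k=\sigma_k^{h+o(1)}$. For large $k$ we have
\begin{equation}\label{eq:gauge}
 2^{\sqrt k}\le\frac{g_k}{g_{k+1}}\le\Bigl(\frac{\sigma_k}{\sigma_{k+1}}\Bigr)^D2^{-\sqrt k},
 \qquad r_k\ge2^{ck^{3/2}}\sigma_k^{h_*}\ge2^{ck^{3/2}}\sigma_k^{2/\beta}.
\end{equation}

Call a set \emph{null} if it can be covered by balls $B(x_i,\sigma_{k_i})$ with $\sum_ig_{k_i}$ arbitrarily small. Countable unions of null sets are null. Since $\log\sigma_{k+1}/\log\sigma_k\to1$, sets of dimension less than $\xi$ are null. The set $A$ is null too: for $h'<h$,
\[
 \sum_nn^C\bigl(1+\delta_n^{2-\gamma h'}\bigr)g_{\lfloor\sqrt n\rfloor}<\infty,
\]
because $g_k=\sigma_k^{\xi+o(1)}$ and $g_k\le2^{-ck^{3/2}}$.

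Choose $t_k\in\sigma_k^2\Z$ with $4\sigma_k^2\le t-t_k<5\sigma_k^2$, and put $I_k=(t_k,t_k+\sigma_k^2]$. A \emph{$k$-seed} is a jump $(s,y,r)$ with $s\in I_k$ and $r>r_k$. Let $G$ be the set of $x\in V$ that lie within $5R_k$ of a $k$-seed for infinitely many $k$. For such $x$ and $k$ we have $J(t,x,5R_k)>r_k$, and \eqref{eq:persist} gives $X_t(B(x,8R_k))\ge r_k/2$. By \eqref{eq:gauge}, the points of $G$ satisfy the two conditions in the lemma. It therefore suffices to show that $G$ is not null.

\smallskip\noindent\emph{Step 2: removing heavy cubes.}
Let $\nu$ be a finite measure on $\R^d$. A cube $Q\in\Di_j$ is \emph{heavy} if $\nu(Q^{10R_j})>g_j$. A $k$-seed located at $y$ is \emph{clean} if $\nu(B(y,6R_k))\le g_k$. A point belongs to at most $Cj^{2d}$ of the sets $Q^{10R_j}$. So the number of heavy cubes of $\Di_j$ that meet a set $F$ is at most
\begin{equation}\label{eq:heavy}
 Cj^{2d}\,\nu(F^{11R_j})/g_j .
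\end{equation}

Let $(s,y,r)$ be a clean $k$-seed, with $k$ larger than a bound that does not depend on $\nu$. Let $F_k$ be the cube of $\Di_k$ containing $y$. For $j\ge k$, let $F_{j+1}$ be the union of the non-heavy cubes of $\Di_{j+1}$ that meet $F_j^{R_j}$. Then $F_{j+1}\subset F_j^{2R_j}$. The sets $G_j=F_j^{3R_j}$ decrease, and they are contained in $B(y,4R_k)$.

The sets $F_j$ and $G_j$ are coded by the list made of $F_k$ and of the heavy cubes discarded up to level $j$. By \eqref{eq:heavy} and cleanliness, this list has length at most
\begin{equation}\label{eq:length}
 Cj^{2d}g_k/g_j .
\end{equation}

If $z\in F_j$, then $\nu(B(z,2R_j))\le g_j$. By \eqref{eq:heavy}, \eqref{eq:gauge} and $D\le d$, the volume of $B(z,R_j)\setminus F_{j+1}$ is at most
\[
 Cj^{2d}\sigma_{j+1}^d\,g_j/g_{j+1}\le Cj^{2d}2^{-\sqrt j}\sigma_j^d .
\]
Together with \eqref{eq:tail}, this gives
\begin{equation}\label{eq:spread}
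 S_\tau\one_{F_{j+1}}\ge(1-j^{-2})\one_{F_j}\qquad\text{for }\sigma_j^2\le\tau\le6\sigma_j^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: mass survives the removal.}
Put $s_k=s$, and $s_j=t_j$ for $j>k$. Then $2\sigma_j^2\le t_{j+1}-s_j\le5\sigma_j^2$. Let $M_j=X_{s_j}(F_j)$, so that $M_k\ge r_k$. Apply (P) at level $j$, with $F=F_{j+1}$ and $T=t_{j+1}$. By \eqref{eq:length} and \eqref{eq:spread}, for all $s'\in[s_j,t_{j+1}]$,
\begin{equation}\label{eq:induct}
 \bk{X_{s'},S_{t_{j+1}-s'}\one_{F_{j+1}}}\ge(1-j^{-2})^2M_j-e_j,\qquad e_j=j^C\sigma_j^{2/\beta}\frac{g_k}{g_{j+1}} .
\end{equation}
At $s'=t_{j+1}$ the left side equals $M_{j+1}$.

By \eqref{eq:gauge} and $D\le2/\beta$, we have $e_j\le\sigma_k^{2/\beta}2^{Cj-(j-k)\sqrt k}$. Hence $\sum_{j\ge k}e_j\le2^{Ck}\sigma_k^{2/\beta}=o(r_k)$. By induction, if $k$ is large, the left side of \eqref{eq:induct} is at least $r_k/2$ for all $j\ge k$. Since $F_{j+1}^{R_j}\subset G_j$, it follows from \eqref{eq:tail} that, for all large $j$,
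\[
 X_{s'}(G_j)\ge r_k/2-Ze^{-j^3}\ge r_k/4\qquad\text{for all }s'\in I_j .
\]

\smallskip\noindent\emph{Step 4: the next seed.}
We have shown that $\Occ_\infty(I_j\times G_j)\ge\sigma_j^2r_k/4$ for large $j$. By \eqref{eq:length}, the amount required in (E) with $a=r_j$ is at most
\[
 Cj^{2d+3}\frac{g_k}{g_j}\,r_j^\gamma=Cj^{2d+3}2^{-\gamma j}g_k\sigma_j^2 .
\]
For large $j>k$ there is therefore a $j$-seed located at some $y'\in G_j$. It is clean, because $y'$ is within $3R_j$ of a non-heavy cube of $\Di_j$. Also $|y'-y|\le4R_k$. For $k\le i\le j$ we have $y'\in G_i$, and so $\nu(B(y',2R_i))\le g_i$.

Iterate this construction. The locations of the successive seeds converge to a point $x$, which is within $5R_j$ of each chosen seed of level $j$. For $k\le i<j$ we have $B(x,\sigma_i)\subset B(y',2R_i)$, and the same holds between any two successive seeds. Hence
\begin{equation}\label{eq:avoid}
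 \nu(B(x,\sigma_i))\le g_i\qquad\text{for all }i\ge k .
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{eq:left}, there is a finite union $F$ of grid cubes, with closure in $V$, whose interior has positive $X_{t-}$-mass. Then $\Occ_\infty(I_k\times F)\ge c\sigma_k^2$ for large $k$. As $k^3r_k^\gamma=o(\sigma_k^2)$, property (E) gives a $k$-seed in $F$ for all large $k$. Fix such a $k$, large enough for Steps 2--4 and with $F^{5R_k}\subset V$.

If $G$ were null, it could be covered by balls $B(x_i,\sigma_{k_i})$ with $\sum_i2g_{k_i}\le g_k$. In particular $k_i\ge k$. For $\nu=\sum_i2g_{k_i}\bm\delta_{x_i}$ our seed is clean, so we obtain a point $x\in G$ satisfying \eqref{eq:avoid}. This point lies in none of the balls, a contradiction.
\end{proof}

The corresponding argument for times is simpler, because the removed intervals do not diffuse.

\begin{lemma}\label{lem:time}
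Almost surely, for every $h\in(0,2/\gamma)$ and every open set $O\subset(0,\infty)\times\R^d$ with $\Occ_\infty(O)>0$,
\[
 \dimH\bigl\{t:\ \hj(t,x)=h\text{ for some $x$ with }(t,x)\in O\bigr\}\ge\gamma h/2 .
\]
\end{lemma}

\begin{proof}
Put $g_k=\sigma_k^{\gamma h}$ and $r_k=2^{-k}\sigma_k^h$. Now call a set of times null if it can be covered by intervals $[\tau_i-\sigma_{k_i}^2,\tau_i+\sigma_{k_i}^2]$ with $\sum_i g_{k_i}$ arbitrarily small. Sets of dimension less than $\gamma h/2$ are null. By Lemma~\ref{lem:ub}, so is $\bigcup_{h'<h}\Ti(h')$, and outside this union $\hj(t,\cdot)\ge h$. It thus suffices to show that the set
\[
 G=\{t:\ \hj(t,x)\le h\text{ for some $x$ with }(t,x)\in O\}
\]
is not null.

Given a finite measure $\nu$ on $\R$, call $I\in\Ii_j$ heavy if $\nu(I^{4\sigma_j^2})>g_j$. A clean $k$-seed is now a jump $(s,y,r)$ with $r>r_k$ whose time lies in a non-heavy interval $I\in\Ii_k$. Take such a seed with $k$ large, let $y\in Q\in\Di_k$, and put $I'=I+\sigma_k^2$. Since $h<2/\beta$, \eqref{eq:persist} gives $X_{s'}(Q^{3R_k})\ge r_k/2$ for all $s'\in I'$.

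For $j>k$, the interval $I'$ contains at most $10g_k/g_j$ heavy intervals of $\Ii_j$. The total length of all of them is at most
\[
 10\,\sigma_k^2\sum_{j>k}(\sigma_j/\sigma_k)^{2-\gamma h}\le\sigma_k^2/2 .
\]
Let $I'_l$ be obtained from $I'$ by removing the heavy intervals of levels $k<j\le l$. The set $I_l'\times Q^{3R_k}$ is coded by a word of length at most $Cg_k/g_l$, and its occupation is at least $\sigma_k^2r_k/4$. Moreover $l^3(g_k/g_l)r_l^\gamma=l^32^{-\gamma l}g_k\to0$. So, for large $l$, property (E) gives a clean $l$-seed $(s',y',r')$ in this set. It satisfies $0<s'-s\le2\sigma_k^2$ and $|y'-y|\le4R_k$, and $s'$ lies in a non-heavy interval of each level $j\in(k,l]$.

Iterating, we obtain a limit point $(t,x)$. Each chosen seed $(s,y,r)$, of level $l$ say, satisfies $0<t-s\le3\sigma_l^2$ and $|x-y|\le5R_l$. Hence $\hj(t,x)\le h$. For every $j\ge k$, the time $t$ is within $3\sigma_j^2$ of a non-heavy interval of $\Ii_j$. So $\nu([t-\sigma_j^2,t+\sigma_j^2])\le g_j$.

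To start the construction, choose a product of a grid interval and a grid cube that has positive occupation and whose closure lies in $O$. By (E), it contains a jump of size greater than $r_k$ for all large $k$. Fix $k$ so large that any resulting limit point lies in $O$. If $G$ were null, we could form $\nu=\sum_i2g_{k_i}\bm\delta_{\tau_i}$ from a cover with $\sum_i2g_{k_i}\le g_k$. The first seed would be clean, and the resulting time $t\in G$ would not be covered.
\end{proof}

\section{Proof of Theorems~\ref{th:1}, \ref{th:2} and~\ref{th:3}}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Part (a) is Lemma~\ref{lem:density}, and the inequality in (b) is in Proposition~\ref{prop:main}. By that proposition and Lemma~\ref{lem:ub}, the set $\{H_t<h_*\}$ is a countable union of sets of dimension less than $\gamma h_*-2=d$. It therefore has Lebesgue measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
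For $h<h_*$, Proposition~\ref{prop:main} gives $E(h,X_t)=\{\hj(t,\cdot)=h\}$. In this case the upper bound in (a) follows from Lemma~\ref{lem:ub}. The lower bound and non-emptiness follow from Lemma~\ref{lem:space}, applied with
\[
 A=\{\hj(t,\cdot)<h\}=\bigcup_{h'\in\mathbb Q\cap(0,h)}\{\hj(t,\cdot)<h'\}.
\]

Let $h=h_*$ and $d<2/\beta$. By \eqref{eq:left}, the open set $V\cap\{\Xd(t,\cdot)>0\}$ is non-empty. Theorem~\ref{th:2}(b) shows that $E(h_*,X_t)\cap V$ has positive Lebesgue measure, and so it has dimension $d=\gamma h_*-2$.

Let $h=h_*$ and $d\ge2/\beta$, so that $h_*=\gamma h_*-2\le d$. Apply Lemma~\ref{lem:space} with the same choice of $A$. The points it provides satisfy $H_t\ge h_*$ by Proposition~\ref{prop:main}. They also satisfy $H_t\le h_*$, because $\varrho^{-h_*}X_t(B(x,\varrho))$ is unbounded while $|P|(B(x,\varrho))=O(\varrho^{h_*})$ for every polynomial $P$. This gives the lower bound. The upper bound is trivial if $h_*=d$. If $h_*<d$, then $E(h_*,X_t)=\{\alpha_t=h_*\}$. For any finite measure, the points with lower local dimension at most $h$ form a set of dimension at most $h$ \cite[Proposition~2.3]{Fal97}, and (a) is proved.

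For (b), note that $H_t(x)=h<2/\gamma$ implies $t\in\Ti(h')$ for all $h'>h$. The upper bound thus follows from Lemma~\ref{lem:ub}. The lower bound for $h>0$ is Lemma~\ref{lem:time}. For $h=0$ the set is non-empty, since $O$ contains a jump by (E) and $H_t=0$ at an atom. Finally, $\{H_t<2/\gamma\}$ is $(2/\gamma)$-sparse, so it is empty or has dimension zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Here $d=1$, $h_*=3/\gamma$ and $\eta_*=3/\gamma-1<2$. Put $\Ei=\bigcap_{h>1}\Ti(h)$. Lemma~\ref{lem:ub} gives $\dimH\Ei\le\gamma/2$. For a fixed $t$, the expected number of jumps of size greater than $\delta_n^h$ during $[t-\delta_n^2,t]$ is $O(\delta_n^{2-\gamma h})$. This is summable for $1<h<2/\gamma$, so $t\notin\Ei$ almost surely.

(a) Let $t\notin\Ei$. Then $t$ is not a jump time, and there is $h\in(1,2/\gamma)$ such that all earlier jumps satisfy
\begin{equation}\label{eq:goodtime}
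 r\le C(t-s)^{h/2}.
\end{equation}
So $J(t,z,\varrho)\le Z\wedge C\varrho^h$ for all $z$ and $\varrho$. Lemma~\ref{lem:reg} provides, for $z$ in any bounded set, affine functions $P_{z,l}$ with
\[
 |X_t-P_{z,l}|(B(z,\delta_l))\le Cl^C\Theta(z,l),\qquad\Theta(z,l)=\delta_l^{h_*}+J_3(t,z,\delta_l)\le C\delta_l^h .
\]
Norms on affine functions are equivalent, and $\Theta(z,l+1)\le\Theta(z,l)$. Hence $f(z)=\lim_lP_{z,l}(z)$ exists, and for $|z-x|\le\delta_n$,
\begin{equation}\label{eq:sup}
 |f(z)-P_{x,n}(z)|\le Cn^C\frac{\Theta(x,n)}{\delta_n}+C\sum_{l\ge n}l^C\frac{\Theta(z,l)}{\delta_l}.
\end{equation}
Here we compared $P_{z,l}$ with $P_{z,l+1}$ on $B(z,\delta_{l+1})$, and $P_{x,n}$ with $P_{z,n}$ on the intersection of their intervals.

The right side of \eqref{eq:sup} is $\lesssim\delta_n^{h-1}$. Telescoping as in Lemma~\ref{lem:camp} shows that the slope of $P_{x,n}$ is $\lesssim\delta_n^{h-2}$. Thus $f$ is locally H\"older continuous. It is a density of $X_t$, because it agrees with $\Xd(t,\cdot)$ at the Lebesgue points of that function.

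Conversely, $X_t$ has no locally bounded density if $H_t(x)<1$ for some $x$. By Theorem~\ref{th:1}(b), the set of such times has dimension at least $\gamma/2$. It is contained in each of the three sets in (a), and these are contained in $\Ei$ up to the time $0$. This proves (a).

(b) Keep $t$ and $h$ as above, and let $0<\eta<\eta_*$. For a jump before $t$, write $\dd=\sqrt{t-s}\vee|y-x|$. Let $A_\eta$ be the set of $x$ for which jumps with $r>\sqrt{t-s}\,\dd^\eta$ exist with $\dd$ arbitrarily small.

Consider such a jump with $\dd\in(\delta_{n+1},\delta_n]$ and $\sqrt{t-s}\in(\delta_{l+1},\delta_l]$. Then $r>c\delta_l\delta_n^\eta$, and \eqref{eq:goodtime} forces $n\le l\le Cn$. By Lemma~\ref{lem:ub} and $\gamma<2$, the number of jumps that can occur for a given $n$ is at most
\[
 C\sum_{n\le l\le Cn}\bigl(l^2+\delta_l^{2-\gamma}\delta_n^{-\gamma\eta}\bigr)\lesssim1+\delta_n^{2-\gamma(1+\eta)} .
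\]
So $A_\eta$ is $(1+\eta)$-sparse.

Let $x\notin A_\eta$. Using \eqref{eq:goodtime} for the jumps with $\dd$ bounded below, we see that all jumps before $t$ satisfy $r\le C\sqrt{t-s}\,\dd^\eta$. For $|z-x|\le\delta_n$, this gives $J(t,z,\varrho)\le C\varrho(\varrho+\delta_n)^\eta$. Since $\eta<\eta_*<2$, it follows that
\[
 \Theta(z,l)\le C\delta_l\min\{\delta_n^\eta,\delta_l^{h-1}\}\qquad\text{for }l\ge n .
\]
The right side of \eqref{eq:sup} is then $\lesssim\delta_n^\eta$. By Lemma~\ref{lem:camp}, $\eta_t(x)\ge\eta$.

Now let $\eta\in[2/\gamma-1,\eta_*]$. If $\eta<\eta_*$, then $\{\eta_t=\eta\}\subset A_{\eta'}$ for all $\eta'\in(\eta,\eta_*)$, which gives the upper bound. For $\eta=\eta_*$ the upper bound is trivial.

For the lower bound, put $A=\bigcup_{\eta'\in\mathbb Q\cap(0,\eta)}A_{\eta'}$. Outside $A$ we have $\eta_t\ge\eta$, and everywhere we have $1+\eta_t\le H_t$. If $\eta<\eta_*$, apply Lemma~\ref{lem:space} with the exponent $1+\eta$. By Proposition~\ref{prop:main}, the points it provides satisfy $H_t\le1+\eta$, and hence $\eta_t=\eta$. If $\eta=\eta_*$, then $A$ has Lebesgue measure zero. By Theorem~\ref{th:2}(b), $\eta_t=\eta_*$ almost everywhere on the non-empty open set $V\cap\{\Xd(t,\cdot)>0\}$.
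\end{proof}

\appendix
\section{A lemma on affine approximation}

The following argument is classical and goes back to Campanato \cite{Cam}.

\begin{lemma}\label{lem:camp}
Let $\nu$ be a finite measure, $x\in\R^d$ and $0<h<d+2$. Suppose that there are affine functions $P_n$ with $|\nu-P_n|(B(x,\delta_n))\lesssim\delta_n^h$. Then there is an affine function $P$ such that
\[
 \sup_{B(x,\delta_n)}|P_n-P|\lesssim\delta_n^{h-d},\qquad|\nu-P|(B(x,\delta_n))\lesssim\delta_n^h .
\]
\end{lemma}

\begin{proof}
Write $P_n(y)=a_n+v_n\cdot(y-x)$. The integral of $|P_{n+1}-P_n|$ over $B(x,\delta_{n+1})$ is $\lesssim\delta_n^h$. By scaling and equivalence of norms,
\[
 |a_{n+1}-a_n|\lesssim\delta_n^{h-d},\qquad|v_{n+1}-v_n|\lesssim\delta_n^{h-d-1}.
\]
Put $a=\lim a_n$ if $h>d$, and $a=0$ otherwise. Put $v=\lim v_n$ if $h>d+1$, and $v=0$ otherwise. Summing the increments gives $|a_n-a|\lesssim\delta_n^{h-d}$ and $|v_n-v|\lesssim\delta_n^{h-d-1}$. The cases $h=d$ and $h=d+1$ cost only one more factor $n$. Take $P(y)=a+v\cdot(y-x)$.
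\end{proof}

\end{document}
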